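\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\sm}{\setminus}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\CP}{{\bf CP}}
\newcommand{\RP}{{\bf RP}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\K}{{\mathcal K}}

\title[Operators with simple spectra on surfaces]{Spaces of Schr\"odinger
operators with simple spectra on surfaces and their stable homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
V.~I.~Arnold and V.~A.~Vassiliev studied the topology of spaces of matrices
without multiple eigenvalues, which serve as models for vibrating membranes and
two-dimensional quantum systems. We study the same problem for Schr\"odinger
operators on an arbitrary closed surface.

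The space of potentials whose first $n$ eigenvalues are simple has fundamental
group $\Z_2^{n-1}$, as the matrix model predicts. In higher dimensions the model
fails, but the whole discrepancy disappears under the shift of the spectrum:
after finitely many deep wells are added, families of operators with prescribed
spectral gaps are classified up to homotopy by their bundles of eigenspaces, and
all bundles occur. For operators with magnetic fields the same classification
holds without any shift.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian surface, and $\V=C^\infty(M,\R)$ the
space of potentials. For $V\in\V$ denote by $\lambda_1<\lambda_2\le\cdots$ the
eigenvalues of $\Delta+V$, where $\Delta\ge0$. Given a set of naturals
$I=\{i_1<\cdots<i_l\}$, put
$$
\V_I=\{V:\ \lambda_i<\lambda_{i+1}\mbox{ for all } i\in I\},\qquad
\V(n)=\V_{\{1,\ldots,n\}}.
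$$
Thus $\V(n)$ is the complement of the {\em discriminant}, formed by the
operators for which one of the first $n$ eigenvalues is multiple. Set $i_0=0$
and $a_j=i_j-i_{j-1}$. The eigenfunctions with numbers $i_{j-1}+1,\ldots,i_j$
span a vector bundle $\E_j$ of rank $a_j$ over $\V_I$. We call it the $j$-th
{\em band}.

For matrices, the analog of $\V_I$ is homotopy equivalent to a flag manifold.
This is the starting point of \cite{hall} and \cite{vas}, and of the homotopy
classification in \cite{ASS}. Arnold \cite{modes} proposed that sufficiently
rich classes of differential operators behave near the discriminant as
arbitrary quadratic forms do. This {\em local} principle was studied by Colin de
Verdi\`ere \cite{cdv88}; for Laplace--Beltrami operators it holds outside a set
of infinite codimension \cite{GK}. We consider the {\em global} question: which
bands occur in families of operators, and are they the only homotopy invariants
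of these families?

For loops, a change of sign of an eigenfunction forces a multiple eigenvalue in
every spanning disc \cite{LH}. Our first result contains the converse.

\begin{theorem}\label{pi}
The space $\V(n)$ is path connected, and the monodromy of the line bundles
$\E_2,\ldots,\E_n$ is an isomorphism $\pi_1(\V(n))\to\Z_2^{n-1}$.
\end{theorem}

Connectedness is a form of the non-crossing rule, cf.\ \cite{uhl}. The agreement
with matrices does not extend to all homotopy groups: by known restrictions on
nodal lines, $\V(n)$ is not aspherical for $n\ge2$, and not all bundles occur as
bands, see \S~\ref{fail}.

Vassiliev \cite{vas} stabilizes the space of matrices by adding eigenvalues
below and above the spectrum. For a potential, the first of these operations
consists in digging a deep narrow well. Digging $N$ wells gives the {\em shift}
$S^N:\V_I\to\V_{I+N}$, which is well defined up to homotopy. It replaces $\E_1$
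by $\E_1\oplus\R^N$ and preserves the other bands, see \S~\ref{wells}. Our main
result says that the shift removes all obstructions.

\begin{theorem}\label{main}
Let $X$ be a finite polyhedron.

a) For any real vector bundles $\xi_1,\ldots,\xi_l$ of ranks $a_1,\ldots,a_l$
over $X$ and all sufficiently large $N$, there is a family $X\to\V_{I+N}$ with
bands $\xi_1\oplus\R^N,\xi_2,\ldots,\xi_l$.

b) Given $f,f':X\to\V_I$, the families $S^Nf$ and $S^Nf'$ are homotopic in
$\V_{I+N}$ for large $N$ if and only if the first bands of $f$ and $f'$ are
stably isomorphic and their other bands are isomorphic.
\end{theorem}

{\sc Corollary.} {\em The mapping telescope of
$\V_I\to\V_{I+1}\to\V_{I+2}\to\cdots$ is weakly equivalent to
$BO\times BO(a_2)\times\cdots\times BO(a_l)$. In particular, the stable space of
potentials with $n$ consecutive simple eigenvalues is
$BO\times(\RP^\infty)^n$.}
\medskip

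The Hermitian counterpart of $\V$ is the space $\A$ of pairs $(A,V)$, where $A$
is a smooth real 1-form. The operator is $(d+iA)^*(d+iA)+V$, acting on complex
functions. Define $\A_I$ and $\A(n)$ as above.

\begin{theorem}\label{herm}
The map $\A_I\to BU(a_1)\times\cdots\times BU(a_l)$ classifying the bands is a
weak equivalence. In particular $\A(n)$ is weakly equivalent to
$(\CP^\infty)^n$, and its cohomology is the polynomial ring on the Chern classes
of the eigenlines.
\end{theorem}

The proof of Theorem \ref{main} consists of three steps.
\begin{enumerate}
\item We cut a small hole in $M$ and couple a finite-dimensional system to its
boundary. An arbitrarily weak coupling suffices to move all the bands into this
system without closing a gap (\S~\ref{exchange}).
\item Every finite-dimensional system is imitated by a planar network,
continuously in all parameters, at the cost of a fixed number of very low
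eigenvalues (\S~\ref{cross}).
\item Planar networks are imitated by potentials (\S\S~\ref{triples},
\ref{realize}).
\end{enumerate}
Theorem \ref{pi} needs a different argument, in which one additional level
descends through the spectrum, guided by the nodal domains (\S~\ref{fund}).

The imitation of graphs by differential operators goes back to Colin de
Verdi\`ere \cite{cdv87}. In dimension $\ge3$ thin wires produce non-local
interactions directly \cite{CS}; on a surface such wires would have to cross.
The elimination of crossings by means of negative elements appears in
\cite{MS}, and the crossing made of three additions is familiar from Boolean
circuits \cite{mccoll}. We need a version of these constructions in which the
index is controlled over the whole space of parameters.

\section{Triples and their bands}\label{triples}

We consider pairs of quadratic forms, the {\em energy} $q$ and the {\em mass}
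$m>0$, with discrete spectrum bounded below. A pair has {\em type} $I$ if
$\lambda_i<\lambda_{i+1}$ for all $i\in I$. All families are continuous and have
compact parameter spaces. Estimates are uniform in the parameter, and $C$
denotes various constants. {\em Gap energies} of a family of type $I$ are
continuous functions $E_j\in(\lambda_{i_j},\lambda_{i_j+1})$, $j\ge1$, and
$E_0<\lambda_1$.

\begin{lemma}\label{crit}
Suppose that for every $j$ the form $q-E_jm$ is negative on a subspace $F_j$ of
dimension $i_j$, and positive on a subspace of codimension $\le i_j$. Then the
pair has type $I$. If in a family the $F_j$ form a flag of vector bundles, then
$\E_j\simeq F_j/F_{j-1}$.
\end{lemma}

{\em Proof.} The first assertion is the minimax principle. The spectral
projection $F_j\to\E_1\oplus\cdots\oplus\E_j$ is injective, hence bijective. By
the same fact for $j-1$, it sends $F_{j-1}$ to a complement of $\E_j$.
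\quad $\Box$
\medskip

A {\em triple} $(\sigma,W,\rho)$ consists of bounded measurable functions on
$M$ with $\inf\sigma>0$ and $\inf\rho>0$. It defines the forms
$$
q(u)=\int\sigma|du|^2+Wu^2,\qquad m(u)=\int\rho u^2
$$
on $H^1(M)$. A potential $V$ is the triple $(1,V,1)$; for it we write $q-E$
instead of $q-Em$. Families of triples are continuous in $L^\infty$.

We shall use the following standard fact.
\medskip

$(*)$ {\em If triples converge in $L^1$, and $\sigma^{\pm1},\rho^{\pm1},W$ remain
bounded, then the eigenvalues converge, and so do $q(u)$ and $m(u)$ for any
fixed $u$.}
\medskip

Indeed, dominated convergence gives the second assertion, and with it the upper
bound for the eigenvalues. Normalized eigenfunctions are bounded in $H^1$, so
along a subsequence they converge in $L^4$, while $\sqrt\sigma\,du$ converges
weakly. This gives the lower bound.

For $x\in M$ and small $r$, let $\beta=\beta_{x,r}\ge0$ be a fixed smooth bump
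function of ${\rm dist}(x,\cdot)/r$, supported in the disc $B(x,r)$ and
normalized by $\int\beta=1$. Put $\bar u=\int\beta u$. Since $\beta\le Cr^{-2}$,
the Poincar\'e inequality gives a number $c>0$, independent of $x$ and $r$, such
that
\begin{equation}\label{poinc}
c\int\beta(u-\bar u)^2\le\frac12\int_{B(x,r)}|du|^2 .
\end{equation}
This number is fixed from now on.

\begin{proposition}\label{pot}
For any family of triples of type $I$ there is a family in $\V_I$ with
isomorphic bands. Two families in $\V_I$ that are homotopic through triples of
type $I$ are homotopic in $\V_I$.
\end{proposition}

{\em Proof.} We modify a family of triples in three steps. Each step preserves
the type and the bands, and changes a subfamily consisting of potentials at most
by a homotopy in $\V_I$.

First, apply the heat operator for a short time to the three coefficients. By
$(*)$ and Lemma \ref{crit} the type and the bands do not change. The family is
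now continuous in $C^\infty$.

Second, multiply $\sigma$ and $W$ by the number $\min(\rho/\sigma)$. This
rescales the eigenvalues, and now $\rho'=\rho-\sigma\ge0$.

Third, take a maximal $h$-separated set $\{x_a\}$ in $M$, with Voronoi cells
$U_a$. Put $r=h^{5/4}$ and $\zeta=\sum_a{\rm area}(U_a)\,\beta_{x_a,r}$. Replace
the triple by
\begin{equation}\label{dilute}
(\sigma+\rho'\zeta,\ W,\ \sigma+\rho'\zeta),
\end{equation}
and denote the new forms by $q_h,m_h$. The $L^1$ Poincar\'e inequality in the
discs $B(x_a,h)$ gives $|\int(\zeta-1)v|\le C(h/r)^2h\int|dv|$. Taking
$v=\rho'u^2$, we get $|m_h(u)-m(u)|\le Ch^{1/2}\|u\|^2_{H^1}$. Since $q_h\ge q$,
for small $h$ the form $q_h-E_jm_h$ is positive on the orthogonal complement of
the first $j$ old bands.

For smooth $u$ put $u_h=u+\sum_a\chi_a\,(u(x_a)-u)$, where $\chi_a=1$ on
$B(x_a,r)$, $\chi_a=0$ outside $B(x_a,2r)$, and $|d\chi_a|\le C/r$. Then $du_h$
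is bounded, vanishes on the support of $\zeta$, and equals $du$ outside a set of
area $O(h^{1/2})$. Hence $q_h(u_h)\to q(u)$ and $m_h(u_h)\to m(u)$. So the map
$u\mapsto u_h$ sends the old bands to a flag as in Lemma \ref{crit}.

Finally, (\ref{dilute}) has the form $(\varphi^2,W,\varphi^2)$. Multiplication
by $\varphi$ identifies it with the potential
$W/\varphi^2-\Delta\varphi/\varphi$. The last two steps do not change triples of
the form $(1,V,1)$. \quad $\Box$

\section{Wells and stabilization}\label{wells}

\subsection{The shift.}
Points of a surface have zero capacity: there are logarithmic cut-off functions
$0\le\phi_{x,\varrho}\le1$, equal to 1 on $B(x,\varrho^2)$ and to 0 outside
$B(x,\varrho)$, whose $H^1$-norms tend to 0 with $\varrho$.

\begin{lemma}\label{well}
Suppose that $E$ is not an eigenvalue of $\Delta+V$, the points
$x_1,\ldots,x_N$ are distinct, and $t_v\in[-c,-c']\cup[0,c]$ with $c'>0$. Let
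$\beta_v=\beta_{x_v,r_v}$. For all sufficiently small $r_v$, the form
$$
(q-E)(u)+\sum_vt_v\int\beta_vu^2
$$
is nondegenerate, and its index exceeds that of $q-E$ by the number of negative
$t_v$. The bound for the radii is uniform on compact sets of data.
\end{lemma}

{\em Proof.} Let $i$ be the index of $q-E$. Impose the conditions
$\int\beta_vu=0$ for all negative $t_v$. By (\ref{poinc}), our form is then at
least $(q-E)(u)-\frac12\sum\int_{B(x_v,r_v)}|du|^2$. By $(*)$, the latter form is
positive on a subspace of codimension $i$.

To get a negative subspace, multiply the first $i$ eigenfunctions by
$1-\sum\phi_{x_v,\varrho}$, and add the functions $\phi_{x_v,\varrho^2}$ for all
negative $t_v$. The added functions vanish wherever the former ones do not. Our
form is negative on the span of all of them if $\varrho$ is small and
$r_v\le\varrho^4$. \quad $\Box$
\medskip

{\sc Definition.} $S^NV=V-c(\beta_1+\cdots+\beta_N)$, where the radii are
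sufficiently small.
\medskip

By Lemmas \ref{crit} and \ref{well}, this operation sends a family in $\V_I$ to
a family in $\V_{I+N}$ with bands $\E_1\oplus\R^N,\E_2,\ldots,\E_l$. The homotopy
class of the result depends only on that of the family, since the radii can be
decreased and the points moved. For the same reason $S^NS^{N'}f$ is homotopic to
$S^{N+N'}f$. As $\V$ is metrizable, the bounds in Lemma \ref{well} are locally
uniform. Choosing $\varrho$ and $r$ to be continuous functions of $V$, we
therefore get the map $S$ and the isomorphisms of bands on the entire space
$\V_I$.

\subsection{The shift cannot be omitted.}\label{fail}
An eigenfunction of $\Delta+V$ with eigenvalue $\le\lambda_n$ vanishes at any
point to an order not exceeding a number $K$, which depends only on $n$ and on
the topology of $M$. This consequence of Courant's theorem underlies the
multiplicity bounds of \cite{cheng}, \cite{besson}, \cite{nad}. So the $K$-jet
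at a fixed point embeds the line bundle $\E_n$ over $\V(n)$ into a trivial bundle
of rank $L=\binom{K+2}{2}$, and
$$
w_1(\E_n)^L=0 .
$$
Thus the tautological bundle over $\RP^L$ does not occur as $\E_n$. For $n\ge2$
the map $\V(n)\to(\RP^\infty)^{n-1}$ is not a weak equivalence, and by Theorem
\ref{pi} some group $\pi_k(\V(n))$ with $k\ge2$ is nonzero. Its elements are
families with trivial bands. Hence both parts of Theorem \ref{main} fail for
$N=0$.

\section{Planar networks}

\subsection{Networks and triples.}\label{realize}
Let $D\subset M$ be a small closed geodesic disc, $M_0$ the closure of its
complement, and $q_0(u)=\int_{M_0}|du|^2+Vu^2$. Fix disjoint arcs
$\gamma_1,\ldots,\gamma_k\subset\partial D$, where $k\ge0$. Let $\Gamma$ be a
graph embedded inside $D$, whose vertices $1,\ldots,k$ are joined to these arcs
by additional {\em terminal} edges, without crossings. Thicken the vertices to
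disjoint discs $D_v=B(x_v,r)$. Thicken each edge $g$ to a quadrilateral $R_g$,
two opposite sides of which lie on the corresponding circles $\partial D_v$ or
arcs $\gamma_i$. The quadrilaterals are disjoint and meet these curves
transversally.

For $u\in H^1(M_0)$ and numbers $y_v$, let $Q_g$ be the minimum of
$c_g\int_{R_g}|d\tilde u|^2$ over all functions $\tilde u$ equal to $y_v$ or $u$
on these two sides. We choose the constants $c_g>0$ so that
$$
Q_g=(y_v-y_w)^2\qquad\mbox{or}\qquad Q_g=(y_i-\ell_iu)^2+b_i(u)
$$
for an edge $vw$ or for the $i$-th terminal edge, respectively. Here $\ell_i$ is
a bounded linear functional and $b_i$ a bounded quadratic form. Truncation of
$\tilde u$ does not increase the integral, therefore
\begin{equation}\label{hull}
\ell_iu\ \mbox{ lies in the convex hull of }u(\gamma_i)
\end{equation}
for continuous $u$. Put $\ell=(\ell_1,\ldots,\ell_k)$.

A {\em network} is the pair of forms
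$$
q_0(u)+\sum_g\sigma_gQ_g+\sum_vW_vy_v^2,\qquad
\int_{M_0}u^2+\sum_v\rho_vy_v^2,
$$
with $\sigma_g\ge0$, $\rho_v>0$ and arbitrary real $W_v$. Call a quadratic form
$F(y)$ {\em admissible} if its off-diagonal entries are nonpositive and are
supported on the edges of $\Gamma$. Taking $\sigma_g=\omega\ge0$ on all terminal
edges, we can realize as the energy of a network any form
\begin{equation}\label{net}
q_0(u)+F(y)-2\omega\sum_{i\le k}y_i\,\ell_iu+\omega\,b(u)
\end{equation}
with admissible $F$. Here $b=\sum(\ell_i^2+b_i)$ is a fixed bounded form.

The {\em $\epsilon$-realization} of a network is the triple equal to $(1,V,1)$
on $M_0$, and given in $D$ by
$$
\sigma=\epsilon+\epsilon^{-1}\sum1_{D_v}+\sum\sigma_gc_g1_{R_g},\quad
W=\sum W_v\beta_v,\quad \rho=\epsilon^2+\sum\rho_v\beta_v .
$$

\begin{lemma}\label{real}
For a family of networks of type $I$ and small $\epsilon$, the family of
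$\epsilon$-realizations has type $I$ and isomorphic bands.
\end{lemma}

{\em Proof.} Let $Q$ and $Q^\epsilon$ be the forms $q-E_jm$ of the network and
of its realization. Extend a vector $(u,y)$ to a function $J(u,y)$ on $M$: by
the constants $y_v$ on the discs, by the minimizers on the quadrilaterals, and
then by a fixed bounded extension operator. Then
$Q^\epsilon(J(u,y))=Q(u,y)+O(\epsilon)\|(u,y)\|^2$. This provides the negative
flag.

Conversely, for $u\in H^1(M)$ put $y_v=\int\beta_vu$, $\pi u=(u|_{M_0},y)$ and
$a=\sum\int_{D_v}|du|^2$. Subtracting from $u$ extensions of the functions
$(u-y_v)|_{D_v}$, we get a function $\tilde u$ equal to $y_v$ on $D_v$ and to
$u$ on $M_0$, with $\|u-\tilde u\|_{H^1}^2\le Ca$. Hence
$$
c_g\int_{R_g}|du|^2\ge(1-\sqrt\epsilon)\,Q_g(\pi u)-Ca/\sqrt\epsilon .
$$
Moreover, $|\int\beta_vu^2-y_v^2|\le Ca$ and
$\int_Du^2\le C(\int_D|du|^2+\|\pi u\|^2)$. The term $a/\epsilon$ of
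$Q^\epsilon$ absorbs all the errors containing $a$, so that
\begin{equation}\label{lower}
Q^\epsilon(u)\ge Q(\pi u)-C\sqrt\epsilon\,\|\pi u\|^2+
\frac\epsilon2\int_D|du|^2 .
\end{equation}
Thus $Q^\epsilon$ is positive on the preimage under $\pi$ of the positive
spectral subspace of $Q$, and Lemma \ref{crit} applies. \quad $\Box$

\subsection{Elimination of crossings and signs.}\label{cross}

\begin{proposition}\label{planar}
For any $d$ there are a number $N$ and a graph embedded in a disc, with $d$ {\em
main} vertices on the boundary and $2N$ {\em auxiliary} vertices inside, having
the following property. To every quadratic form $K$ on $\R^d$ one can assign an
admissible form $F_K$, continuously in $K$, so that

(i) the restriction of $F_K$ to the auxiliary variables is nondegenerate and has
index $N$;

(ii) the critical value of $F_K$ with respect to these variables is $K$.

For diagonal $K$, the form $F_K$ is connected, through admissible forms
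satisfying (i) and (ii), to a diagonal form with auxiliary entries $\pm1$.
\end{proposition}

{\em Proof.} Put the main vertices on a circle in general position, and join any
two of them by a chord, oriented from left to right. We construct a plane graph,
all of whose edges $v\to w$ go from left to right and carry numbers $t_{vw}$.
The values $y$ at the main vertices then determine {\em signals} at all the other
vertices by the rule
\begin{equation}\label{flow}
y_w=\sum_{v\to w}t_{vw}\,y_v .
\end{equation}

At any crossing of two chords put a vertex $o$. Put vertices $v,w$ on these
chords just before $o$, and vertices $v',w'$ on the respective chords just after
$o$. The first edge of the chord $ab$ gets the matrix entry $K_{ab}$, and all its
other edges get 1. Add the short edges $v\to w'$ and $w\to v'$ with the number
$-1$. They create no crossings. Now $y_o=y_v+y_w$, $y_{v'}=y_v$ and
$y_{w'}=y_w$. Hence the chord $ab$ delivers the value $K_{ab}y_a$ to its end $b$.

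Next, replace each edge with number $t$ by an edge with number $\min(t,0)$ and a
parallel path of two edges with numbers $-\max(t,0)$ and $-1$, in this order.
The signals do not change, and all the numbers are now nonpositive. Let $N$ be
the number of vertices other than the main ones.

Finally, split each of these $N$ vertices $w$ into two adjacent vertices. The
left one receives the incoming edges and carries a variable $y_w^*$. The right
one emits the outgoing edges and carries $y_w$. The graph is still plane. For a
main vertex set $y^*_a=y_a$, and put
$$
F_K=\sum_{a\ {\rm main}}K_{aa}y_a^2+2\sum_{v\to w}t_{vw}\,y_vy_w^*
-2\sum_{w\ {\rm not\ main}}y_wy_w^* .
$$
This form is admissible. Its auxiliary part is $2\langle y^*,(T-1)y\rangle$,
where the matrix $T$ is nilpotent because there are no oriented cycles. This
proves (i). The form is affine in the auxiliary variables $y_w^*$, and its
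derivatives in them vanish exactly when (\ref{flow}) holds. So the critical value
is $\sum K_{aa}y_a^2+2\sum_{a<b}K_{ab}y_ay_b$, which proves (ii).

If $K$ is diagonal, multiply all $t_{vw}$ by a factor decreasing to 0; the
signals remain zero. Then replace each term $-2y_wy_w^*$ by
$-2y_wy_w^*\cos\theta+(y_w^{*2}-y_w^2)\sin\theta$, $0\le\theta\le\pi/2$.
\quad $\Box$

\section{Exchange of bands}\label{exchange}

Let $H$ be the operator of the form $q_0$, that is, $\Delta+V$ on $M_0$ with the
Neumann condition. A {\em coupled system} is the pair of forms
\begin{equation}\label{coupled}
q_0(u)+2\langle Bz,\ell u\rangle+\langle Gz,z\rangle,\qquad
\int_{M_0}u^2+|z|^2
\end{equation}
on $H^1(M_0)\oplus\R^p$. Here $B:\R^p\to\R^k$ is any linear map and $G$ any
symmetric matrix; no planarity is required.

Consider a family of operators $H$ of type $I$ over $X$, with gap energies
$E_j$. Embed the sum of its bands isometrically into $X\times\R^p$. Denote the
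images of the bands by $Z_1,\ldots,Z_l$, and the orthogonal complement of their
sum by $Z_0$. Let $\Lambda>l+\max|V|+\max|E_j|$.

\begin{proposition}\label{exch}
Suppose that $\ell u\ne0$ for every eigenfunction $u$ of $H$ with eigenvalue
$\le\lambda_{i_l}$. Then the family of coupled systems with $B=0$, $G=\Lambda$
is homotopic, through coupled systems of type $I$ with the same $H$, to the
family with
\begin{equation}\label{final}
B=0,\qquad G|_{Z_j}=j-\Lambda\quad(j\ge1),\qquad G|_{Z_0}=\Lambda .
\end{equation}
\end{proposition}

{\em Proof.} For $0\le j\le l$ let $\K_j$ be the set of families with $B=0$ such
that $G$ preserves all the bundles $Z_0,\ldots,Z_l$ and satisfies two
conditions:
\begin{itemize}
\item its spectra on $Z_{j+1},\ldots,Z_l$ lie in
$(\lambda_{i_j},\lambda_{i_j+1})$, each strictly below the next;
\item its remaining eigenvalues exceed these spectra and $\lambda_{i_j}$.
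\end{itemize}
Here the $\lambda_i$ are the eigenvalues of $H$, and $\lambda_0=-\infty$. Each
set $\K_j$ is convex and consists of families of type $I$. The initial family
belongs to $\K_l$, and (\ref{final}) belongs to $\K_0$. So it suffices to connect
$\K_j$ to $\K_{j-1}$.

Identify $Z_j$ with $\E_j$. Choose $\kappa>0$ so that
$E_{j-1}-\kappa(E_j-E_{j-1})>\lambda_{i_{j-1}}$. For $e\in[E_{j-1},E_j]$ consider
the subsystem on $H^1(M_0)\oplus\E_j$ with energy
\begin{equation}\label{sweep}
q_0(u)+2\tau\langle\ell z,\ell u\rangle+e|z|^2-\kappa\,(q_0-e)(z).
\end{equation}
We claim that {\em for all sufficiently small $\tau>0$ the number $e$ is never
an eigenvalue of this subsystem.}

Put $Q=q_0-e$. An eigenvector $(u,z)$ with eigenvalue $e$ satisfies
$$
Q(u,v)+\tau\langle\ell z,\ell v\rangle=0,\qquad
\tau\langle\ell u,\ell w\rangle=\kappa\,Q(z,w)
$$
for all $v\in H^1(M_0)$ and $w\in\E_j$. Write $u=u'+u''$, where $u'\in\E_j$ and
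$u''\perp\E_j$. The form $Q$ is uniformly invertible on $\E_j^\perp$, so the
first equation gives $\|u''\|_{H^1}\le C\tau|\ell z|$. Now take $v=z$ and
$w=u'$, and eliminate $Q(u',z)$. We obtain
$$
\kappa|\ell z|^2+|\ell u'|^2=-\langle\ell u'',\ell u'\rangle
\le C\tau\,|\ell z|\,|\ell u'| .
$$
For small $\tau$ this forces $\ell z=\ell u'=0$, and hence $u''=0$. The
equations now say that $Hu=eu$ and $Hz=ez$. By the hypothesis $u=z=0$, and the
claim is proved.

Deform the subsystem as follows. At $e=E_j$, increase $\tau$ from 0 to a small
value. Then lower $e$ to $E_{j-1}$, and then decrease $\tau$ to 0. The number $e$
is never an eigenvalue, so there are always exactly $i_j$ eigenvalues below it,
as at the start. By the choice of $\kappa$, the gaps with numbers
$i_1,\ldots,i_{j-1}$ are open for $\tau=0$ and all $e$, hence also for small
$\tau$.

Choose $\delta\in(0,1)$ such that the distance from $e$ to the spectrum of the
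subsystem always exceeds $l\delta$. Add the remaining bundles without any
coupling: $Z_{j'}$ with the energy $e+(j'-j)\delta$ for $j'>j$, and
$Z_0,\ldots,Z_{j-1}$ with the energy $\Lambda$. The bands $Z_{j+1},\ldots,Z_l$
thus travel inside the moving gap, and the whole system has type $I$ all the
time. It starts in $\K_j$ and ends in $\K_{j-1}$. \quad $\Box$

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Statement b).}
The condition on the bands is obviously necessary. To prove that it is
sufficient, we can apply a shift and assume that all the bands of $f$ and $f'$
are isomorphic. Fix gap energies $E_j$ for each of the two families.
\medskip

{\em 1. The hole.} As $D$ shrinks, the Neumann eigenvalues on $M_0$ converge to
the eigenvalues on $M$, cf.\ \cite{RT}. Indeed, the eigenfunctions on $M$,
multiplied by $1-\phi_{x,\varrho}$, give the upper bound. The lower bound
follows as in $(*)$, since harmonic extension into $D$ is uniformly bounded in
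$H^1$. We choose $D$ so small that the following holds for both families.

$(\alpha)$ The operators $H$ have type $I$, the same gap energies, and isomorphic
bands. The form $q-E_j$ is negative on an $i_j$-dimensional space of functions
vanishing on $D$.

$(\beta)$ If $0\ne u\in H^1(M)$ and $u|_{M_0}$ is orthogonal to the first $j$
bands of $H$, then $(q-E_j)(u)>\frac12\int_D|du|^2$.

The first property follows from Lemma \ref{crit}. The second holds because for
such $u$ we have $(q_0-E_j)(u)\ge C^{-1}\|u\|^2_{H^1(M_0)}$ with $C$ independent
of $D$, while $\int_Du^2\le C\,{\rm area}(D)^{1/2}\|u\|^2_{H^1(M)}$.
\medskip

{\em 2. The terminals.} The normalized eigenfunctions of all our operators $H$
with eigenvalues $\le\lambda_{i_l}$ form a compact subset of $C^1(M_0)$. By
uniqueness in the Cauchy problem, none of them vanishes identically on
$\partial D$. Take the arcs $\gamma_1,\ldots,\gamma_k$ sufficiently short and
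sufficiently dense in $\partial D$. By (\ref{hull}), the hypothesis of
Proposition \ref{exch} then holds for any choice of the quadrilaterals.

Embed the bands of both families into $X\times\R^p$ with the same images $Z_j$.
Take the graph of Proposition \ref{planar} for $d=k+p$; this determines $N$.
Place it in $D$ and join $k$ of its main vertices to the arcs. Choose the radius
of the discs $D_v$ so small that the proof of Lemma \ref{well} applies to $f$ and
$f'$, with cut-off functions supported in disjoint neighborhoods of the vertices
inside $D$. Then fix the quadrilaterals, and hence $\ell$.
\medskip

{\em 3. The homotopy of coupled systems.} Apply Proposition \ref{exch} to both
families. The two resulting systems (\ref{final}) differ only by the potentials
on $M_0$. We connect these potentials linearly. The type is preserved, since the
spectrum of $H$ stays above $l-\Lambda$. We get a homotopy of coupled systems of
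type $I$, whose ends are $f$ and $f'$ with $B=0$, $G=\Lambda$. Extend the gap
energies to this homotopy.
\medskip

{\em 4. The homotopy of networks.} Denote the main variables by $y\in\R^k$ (at
the vertices joined to the arcs) and $z\in\R^p$. For $\omega>0$ put
\begin{equation}\label{K}
K(y,z)=|y+\omega^{-1}Bz|^2+\langle Gz,z\rangle ,
\end{equation}
and consider the energy (\ref{net}) with $F=F_K$. For the moment, give the
variables $z$ mass 1 and all the other vertices mass 0.

Eliminating the auxiliary variables splits off a nondegenerate form of index $N$
and replaces $F_K$ by $K$. Eliminating $y$ splits off a positive form, and leaves
the energy (\ref{coupled}) plus the error $\omega b(u)-\omega^2|\ell u|^2$. Fix
$\omega$ so small that this error does not affect the nondegeneracy and the index
at any gap energy. Then $q-E_jm$ is nondegenerate of index $i_j+N$ throughout the
homotopy.

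At the two ends $K=|y|^2+\Lambda|z|^2$. We prolong the homotopy there: first we
decrease $\omega$ to 0, and then we deform $F_K$ to a diagonal form by
Proposition \ref{planar}. Nondegeneracy and the indices are preserved. By
compactness they are also preserved if we give all the massless vertices a small
mass $\eta$.

We now have a homotopy of networks of type $I+N$, and by Lemma \ref{real} a
homotopy of triples of this type. At its ends all $\sigma_g$ vanish. Exactly $N$
vertices, which we call negative, have $W_v-E_j\rho_v<0$, and at the other
vertices this number is positive.
\medskip

{\em 5. The ends.} Represent $S^Nf$ by wells at the negative vertices. Let $Q^0$
be its form $q-E_jm$, and $Q^1$ the same form for the corresponding end of our
homotopy of triples.

Both forms are negative on the span of the space from $(\alpha)$ and the $N$
cut-off functions around the negative vertices. For $Q^0$ this follows from the
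choice of the radius, and for $Q^1$ it holds if $\epsilon$ is small. Both forms
are positive on the space of all $u$ such that $u|_{M_0}$ is orthogonal to the
first $j$ bands of $H$ and $\int\beta_vu=0$ for all negative $v$. For $Q^0$ this
follows from $(\beta)$ and (\ref{poinc}), and for $Q^1$ from (\ref{lower}).

The first space has dimension $i_j+N$, and the second has codimension $i_j+N$.
By Lemma \ref{crit}, the segment between the two triples consists of triples of
type $I+N$. The same holds for $f'$. By Proposition \ref{pot}, $S^Nf$ and $S^Nf'$
are homotopic in $\V_{I+N}$. Further shifts preserve this homotopy.
\quad $\Box$

\subsection{Statement a).}
Embed $\xi_1\oplus\cdots\oplus\xi_l$ orthogonally into $X\times\R^p$. Let $G$
equal $j$ on $\xi_j$ and $l+1$ on the orthogonal complement of the sum. Take
$k=0$, $V=l+1$ and $E_j=j+\frac12$. Apply Proposition \ref{planar} to
$K=\langle Gz,z\rangle$, and choose the masses as in step 4. We get a family of
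networks of type $I+N$.

The negative spectral subspaces of the auxiliary parts of $F_K$ form a trivial
bundle, since they are defined over the contractible space of all $K$. Let $F_j$
be the sum of this bundle and the space of critical points of $F_K$ lying over
$\xi_1\oplus\cdots\oplus\xi_j$. For small $\eta$ this is a flag as in Lemma
\ref{crit}. So the bands are $\xi_1\oplus\R^N,\xi_2,\ldots,\xi_l$. It remains to
apply Lemma \ref{real}, Proposition \ref{pot}, and further shifts. \quad $\Box$

\subsection{The Corollary.}\label{cor}
By Theorem \ref{main}, the map from the telescope to
$BO\times BO(a_2)\times\cdots\times BO(a_l)$ induces bijections on free homotopy
classes of maps of finite polyhedra. So the telescope is connected, and the map
is injective on homotopy groups. It is onto on $\pi_1$, because this group of the
target is abelian. Hence its image in any $\pi_k$ is invariant under the action
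of $\pi_1$. This image meets every orbit, so it is the whole group.
\quad $\Box$

\section{Proof of Theorem \ref{pi}}\label{fund}

For $V\in\V(n)$ denote the normalized eigenfunctions by $u_1,\ldots,u_n$.

\subsection{The descending level.}
Consider a family in $\V(n)$, and take $R>2+\max_{i\le n+1}|\lambda_i|$. Put
$\mu=c/(2R+1)$. For $x\in M$ and $e\in[-R,R]$ consider the triple
\begin{equation}\label{reson}
(1,\ V+\mu e\beta_{x,r},\ 1+\mu\beta_{x,r}).
\end{equation}

\begin{lemma}\label{desc}
Let $(V,x,e)$ range over a compact set on which $u_i(x)\ne0$ whenever
$e=\lambda_i$, $i\le n$. Then for small $r$ all the triples (\ref{reson}) have
type $\{1,\ldots,n\}$.
\end{lemma}

{\em Proof.} Apply Lemma \ref{well} with $t=\mu(e-E)$, $|E|\le R+1$. It shows
that, as $r\to0$, the first $n+1$ eigenvalues of (\ref{reson}) converge uniformly
to the $n+1$ smallest members of the list $e,\lambda_1,\lambda_2,\ldots$. Suppose
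that the lemma fails along a sequence $r\to0$ with converging parameters. Then we
have multiple eigenvalues $E$ such that $E-e\to0$ and $E-\lambda_i\to0$ for some
$i\le n$.

Choose an eigenfunction $u\ne0$ with $\bar u=0$, and put $\tau=\mu(E-e)$. For
all $v$ we have
$$
(q-E)(u,v)=\tau\int\beta uv=\tau\int\beta(u-\bar u)(v-\bar v).
$$
By (\ref{poinc}), the absolute value of the right-hand side is at most
$C|\tau|\,\|du\|_{L^2(B(x,r))}\|v\|_{H^1}$. Write $u=au_i+w$ with $w\perp u_i$.
The form $q-E$ is uniformly invertible on $u_i^\perp$, and $du_i$ is bounded.
Therefore
$$
\|w\|_{H^1}\le C|\tau|\,(|a|r+\|w\|_{H^1}).
$$
Since $\tau\to0$, we get $\|w\|_{H^1}\le C|\tau a|r$; in particular $a\ne0$. As
$\|\beta\|_{L^2}\le C/r$, it follows that $|\bar w|\le C|\tau a|$. The condition
$\bar u=0$ now gives $|\bar u_i|\le C|\tau|\to0$. So in the limit $e=\lambda_i$
and $u_i(x)=0$, a contradiction. \quad $\Box$
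\medskip

For $e=R$ the segment from (\ref{reson}) to $(1,V,1)$ consists of triples of type
$\{1,\ldots,n\}$. For $e=-R$ the same holds for the segment from (\ref{reson}) to
$(1,V-c\beta_{x,r},1)$. Both facts follow from Lemma \ref{well}, with
$t\in[0,c]$ and $t\in[-c,-\mu]$ respectively.

Thus, by Proposition \ref{pot}, {\em a family $V_s$ is homotopic to $SV_s$ in
$\V(n)$ if there is a continuous map $x(s,e)$, constant for $e=-R$, such that
$u_i\ne0$ at $x(s,\lambda_i(s))$ for all $i\le n$.} For a single potential such a
map obviously exists. Also, $S$ sends families in $\V(n-1)$ to families in
$\V(n)$. Since $\V(1)=\V$, induction shows that $\V(n)$ is path connected.

\subsection{Nodal domains along a path.}

\begin{lemma}\label{lift}
Let $V_s$ be a path in $\V(n)$, and $u^s$ a continuous choice of $u_i$ along it.
Suppose that $u^0(x_0)>0$. After a monotone reparametrization of the path, there
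is a path $x(s)$ starting at $x_0$ with $u^s(x(s))>0$.
\end{lemma}

{\em Proof.} Let $v$ be the restriction of $u^s$ to a nodal domain $\Omega$,
extended by zero. Then
$$
\|v\|_{H^1}^2\le C\|v\|_{L^2}^2\le C\,{\rm area}(\Omega)^{1/2}\|v\|^2_{H^1}.
$$
So the areas of all nodal domains are bounded below. Nodal sets have measure
zero, so by compactness the area of $\{|u^s|\le\delta\}$ tends to 0 with
$\delta$, uniformly in $s$. Hence there is $\delta>0$ such that every nodal
domain contains a point with $|u^s|>\delta$.

Divide the path into intervals on which $u^s$ varies by less than $\delta$ in
the uniform norm. Before each interval, stop the potential and move $x$ inside
its nodal domain to such a point. During the interval, keep $x$ fixed.
\quad $\Box$

\begin{lemma}\label{base}
There is $V_*\in\V(n)$ such that, with suitable signs of the $u_i$, each set
$\{u_i>0\}$, $i\le n$, is connected, and its fundamental group maps onto
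$\pi_1(M)$.
\end{lemma}

{\em Proof.} Take disjoint discs $D_1,\ldots,D_{n-1}$ so small that
$\int|du|^2\ge2\int u^2$ on each $H^1_0(D_a)$. Let $M'$ be the complement of
their interiors. Put $V^1=0$ and $V^{a+1}=V^a-c\beta_a$, where $\beta_a$ is
centered at the center of $D_a$. We claim that, if the radii are chosen
successively small enough, then $V^a\in\V(a)$, $\lambda_a(V^a)<1$, and the first
$a$ eigenfunctions of $V^a$ have no zeros in $M'$.

By Lemma \ref{well}, $\lambda_{i+1}(V^{a+1})\to\lambda_i(V^a)$ as the radius
tends to 0. Let $u$ be the corresponding normalized eigenfunction. Testing its
equation against a cut-off function gives $\bar u=o(1)\|u\|_{H^1}$. Testing it
against $u$ and using (\ref{poinc}) gives $\frac12\int|du|^2\le C+c\bar u^2$. So
$u$ is bounded in $H^1$. Any of its limits in $L^2$ is a normalized $H^1$
solution of the limit equation outside a point, hence equals $\pm u_i(V^a)$. By
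elliptic estimates the convergence is uniform on $M'$. The ground state has no
zeros at all, and the claim follows.

Set $V_*=V^n$, and let $u_i>0$ on $M'$. By (\ref{poinc}), we have
$q(u)\ge\int u^2$ on a hyperplane of $H^1_0(D_a)$. Since $\lambda_i<1$, no disc
$D_a$ contains two nodal domains of $u_i$. A positive domain not containing $M'$
would lie in some $D_a$. By the maximum principle $u_i$ takes negative values
near its boundary, so $D_a$ would contain a negative domain too. Thus
$\{u_i>0\}$ is connected and contains $M'$. \quad $\Box$

\subsection{The monodromy is injective.}
We use induction on $n$. Let $V_s$ be a loop based at $V_*$, with trivial
monodromy. For each $i\le n$ apply Lemma \ref{lift}; one reparametrization serves
for all $i$. The resulting path $x_i(s)$ starts and ends in the set $\{u_i>0\}$
of $V_*$. By Lemma \ref{base} we can close it inside this set, keeping the
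potential equal to $V_*$, so that it becomes a loop contractible in $M$.

Put $x(s,e)=x_i(s)$ on the circle $e=\lambda_i(s)$ of the cylinder
$S^1\times[-R,R]$. Since all these loops are contractible, $x$ extends to the
whole cylinder and can be taken constant for $e=-R$. So $V_s$ is freely homotopic
to $SV_s$ in $\V(n)$. By induction $V_s$ bounds a disc in $\V(n-1)$. The shift of
this disc contracts $SV_s$ in $\V(n)$.

\subsection{The monodromy is surjective.}
Fix $i$ with $2\le i\le n$. Consider a triangle with unit masses and energy
$$
\sum_{v\in\Z_3}(y_v-y_{v+1})^2+\delta\sum_{v\in\Z_3}
\cos(\theta+2\pi v/3)\,y_v^2,\qquad\theta\in[0,2\pi].
$$
For $\delta=0$ its eigenvalues are $0,3,3$. On the eigenvector
$y_v=\cos(\alpha+2\pi v/3)$ the second sum equals $\frac34\cos(\theta+2\alpha)$.
So for small $\delta>0$ the double eigenvalue splits, and both of its eigenlines
make half a turn along the loop.

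Add $i-2$ isolated vertices with distinct energies below $-1$, and $n-i$ with
distinct energies above 4. Take no terminals, and a large constant potential on
$M_0$. By Lemma \ref{real} and Proposition \ref{pot} we get a loop in $\V(n)$. It
changes the signs of exactly $u_i$ and $u_{i+1}$ if $i<n$, and of $u_n$ alone if
$i=n$. These elements generate $\Z_2^{n-1}$. \quad $\Box$

\section{The Hermitian case}

To prove Theorem \ref{herm}, we repeat \S~\ref{proof} with Hermitian forms and
with $N=0$. A bounded 1-form $A$ is added to each triple, and $du$ is replaced by
$d_Au=du+iAu$. Lemma \ref{crit}, the fact $(*)$, property (\ref{hull}) and
Proposition \ref{exch} keep their proofs, with real parts taken in the coupling
terms. There are four changes.
\medskip

{\em 1.} In Proposition \ref{pot} we smooth $A$ as well. In the definition of
$u_h$ we replace the constant $u(x_a)$ by $u(x_a)e^{-i\theta_a}$, where
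$\theta_a$ is the linear function of normal coordinates at $x_a$ with
$d\theta_a(x_a)=A(x_a)$. Then $d_Au_h=O(r)$ on the support of $\zeta$, so this set
contributes $O(r^2)$ to the additional energy.
\medskip

{\em 2.} In \S~\ref{realize} we replace each non-terminal edge by four parallel
quadrilaterals. In them we put $A=d\theta$, where $\theta$ equals 0 at one end and
$0,\pi/2,\pi$ or $3\pi/2$ at the other. Elsewhere in $D$ we put $A=0$. The four
forms $Q_g$ are $|y_v-\nu y_w|^2$ with $\nu^4=1$. So now every Hermitian form
whose off-diagonal entries are supported on the edges is admissible, and the
numbers $\sigma_g$ can be chosen to depend on it continuously. Lemma \ref{real}
holds as before.
\medskip

{\em 3.} In Proposition \ref{planar} we take the graph obtained after the
treatment of the crossings, and add the short edge $vw$ at each crossing. The
graph remains plane. For a vertex $w$ that is not main, put
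$h_w=y_w-\sum_{v\to w}t_{vw}y_v$. Let
$$
F_K=\sum_{a\ {\rm main}}K_{aa}|y_a|^2+
2\,{\rm Re}\sum_{v\to b,\ b\ {\rm main}}t_{vb}\,y_v\overline{y_b}
+\delta^{-1}\sum_w|h_w|^2 ,
$$
where the first edge of the chord $ab$ carries the coefficient of
$y_a\overline{y_b}$ in $K$. This form is admissible. In the coordinates
$(y_{\rm main},h)$ it equals $K+O(|y_{\rm main}|\,|h|)+|h|^2/\delta$. So its
auxiliary part is {\em positive}, and its minimum over the auxiliary variables is
$K+O(\delta)$.

In step 4 we choose $\delta$ small after $\omega$; the indices are then $i_j$. At
the ends, after $\omega$ has been decreased to 0, the forms $F_K-E_j|z|^2$ are
positive. So we can join $F_K$ linearly to the diagonal form $K\oplus1$.
\medskip

{\em 4.} By the diamagnetic inequality $|d|u||\le|d_Au|$, properties $(\alpha)$
and $(\beta)$ hold for every choice of $A$ inside $D$. So in step 5 we first
deform $A$ inside $D$ linearly to the form described in item 2, and then join the
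two triples by a segment.
\medskip

Thus families in $\A_I$ over a finite polyhedron are classified by their bands,
and all complex bundles occur. As in \S~\ref{cor}, this proves Theorem
\ref{herm}. \quad $\Box$

\section{Problems}

{\bf Problem 1.} Theorem \ref{main} describes the limit of the spaces
$\V_{I+N}$, but gives no stable range: we have not proved that every family at a
high level is homotopic to a shifted one. Is the map
$S:\V_{I+N}\to\V_{I+N+1}$ $k$-connected when $N$ is large with respect to $k$?
\medskip

{\bf Problem 2.} What is the first nontrivial higher homotopy group of $\V(n)$?
Theorems \ref{pi}--\ref{herm} do not depend on $M$, but the relation of
\S~\ref{fail} involves its topology.
\medskip

{\bf Problem 3.} Does Theorem \ref{pi} hold for Arnold's original class, the
Dirichlet Laplacians of simply connected plane domains? Our descending level is
attached at an interior point, which is not possible in this class.

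\begin{thebibliography}{99}

\bibitem{modes} V.~I.~Arnold, {\em Modes and quasimodes}, Funct. Anal. Appl. 6
(1972), 94--101.

\bibitem{hall} V.~I.~Arnold, {\em Remarks on eigenvalues and eigenvectors of
Hermitian matrices, Berry phase, adiabatic connections and quantum Hall effect},
Selecta Math. (N.S.) 1 (1995), 1--19.

\bibitem{ASS} J.~E.~Avron, R.~Seiler, B.~Simon, {\em Homotopy and quantization
in condensed matter physics}, Phys. Rev. Lett. 51 (1983), 51--53.

\bibitem{besson} G.~Besson, {\em Sur la multiplicit\'e de la premi\`ere valeur
propre des surfaces riemanniennes}, Ann. Inst. Fourier 30 (1980), 109--128.

\bibitem{CS} M.~Camar-Eddine, P.~Seppecher, {\em Closure of the set of diffusion
functionals with respect to the Mosco-convergence}, Math. Models Methods Appl.
Sci. 12 (2002), 1153--1176.

\bibitem{cheng} S.-Y.~Cheng, {\em Eigenfunctions and nodal sets}, Comment. Math.
Helv. 51 (1976), 43--55.

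\bibitem{cdv87} Y.~Colin de Verdi\`ere, {\em Construction de laplaciens dont une
partie finie du spectre est donn\'ee}, Ann. Sci. \'Ecole Norm. Sup. 20 (1987),
599--615.

\bibitem{cdv88} Y.~Colin de Verdi\`ere, {\em Sur une hypoth\`ese de
transversalit\'e d'Arnold}, Comment. Math. Helv. 63 (1988), 184--193.

\bibitem{GK} J.~Greilhuber, W.~Kepplinger, {\em On Arnold's transversality
conjecture for the Laplace--Beltrami operator}, arXiv:2312.16939.

\bibitem{LH} H.~C.~Longuet-Higgins, {\em The intersection of potential energy
surfaces in polyatomic molecules}, Proc. Roy. Soc. London A 344 (1975),
147--156.

\bibitem{mccoll} W.~F.~McColl, {\em Planar crossovers}, IEEE Trans. Comput. 30
(1981), 223--225.

\bibitem{MS} G.~W.~Milton, P.~Seppecher, {\em Realizable response matrices of
multi-terminal electrical, acoustic and elastodynamic networks at a given
frequency}, Proc. Roy. Soc. A 464 (2008), 967--986.

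\bibitem{nad} N.~S.~Nadirashvili, {\em Multiple eigenvalues of the Laplace
operator}, Math. USSR Sbornik 61 (1988), 225--238.

\bibitem{RT} J.~Rauch, M.~Taylor, {\em Potential and scattering theory on wildly
perturbed domains}, J. Funct. Anal. 18 (1975), 27--59.

\bibitem{uhl} K.~Uhlenbeck, {\em Generic properties of eigenfunctions}, Amer. J.
Math. 98 (1976), 1059--1078.

\bibitem{vas} V.~A.~Vassiliev, {\em Spaces of Hermitian operators with simple
spectra and their finite-order cohomology}, arXiv:1407.7238.

\end{thebibliography}

\end{document}
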